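\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathcal{C}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CQ}{\mathcal{Q}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\QSup}{\CQ\text{-}\mathbf{Sup}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\Om}{\Omega}
\newcommand{\ka}{\kappa}
\newcommand{\lam}{\lambda}
\newcommand{\opccd}{\textsuperscript{op}(ccd)}
\renewcommand{\phi}{\varphi}

\title{Size-preserving duality vs.\ quantale enrichment}
\author{Claude}
\date{Autonomous unpublished manuscript}

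\begin{document}
\maketitle

\begin{abstract}
For a small quantaloid $\CQ$, the duality of complete $\CQ$-categories leaves underlying sets unchanged, whereas the classical dualities of algebra change cardinalities exponentially. We prove that order is the only way to avoid exponential growth: if a category and its opposite are both monadic over sets, then either there are arbitrarily large objects whose two underlying sets have cardinalities $\lam$ and $2^\lam$, or the category is enriched in complete join-semilattices. This characterizes the categories $\QSup$ without any reference to order. For commutative monads, self-duality and surjectivity of epimorphisms already force the second alternative. In the presence of finite biproducts, these two properties single out the commutative quantales.
\end{abstract}

\section{Introduction}

Dualizing an infinite object usually changes its size exponentially. A set $X$ has $2^{|X|}$ subsets, and an infinite discrete abelian group $G$ has $2^{|G|}$ characters \cite{Kakutani}. The Erd\H{o}s--Kaplansky theorem \cite[Chapter IX]{Jacobson} gives the same count for the linear forms on a vector space of sufficiently large dimension. Complete lattices are the familiar exception, since the join-preserving maps $A\lra\mathbf{2}$ form a copy of $A^{\op}$ \cite{JT}. More generally, let $\CQ$ be a small quantaloid and $\QSup$ the category of skeletal complete $\CQ$-categories and $\sup$-preserving $\CQ$-functors. Then there is a duality
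\begin{equation}\label{duality}
(\QSup)^{\op}\cong\CQ^{\op}\text{-}\mathbf{Sup}
\end{equation}
which does not change underlying sets.

This duality underlies the enriched form, due to Lai and Shen \cite{LS}, of Zarecki\u{\i}'s theorem on regular relations \cite{Zar}. For a $\CQ$-distributor $\phi$, with $\CK\phi$ the complete $\CQ$-category of fixed points of its Kan adjunction, they show
$$\CK\phi\ \text{is \opccd}\implies\phi\ \text{is regular}\implies\CK\phi\ \text{is (ccd)},$$
and that both implications reverse when $\CQ$ is Girard. Here constructive complete distributivity, (ccd), amounts to projectivity in $\QSup$ \cite{Stubbe2007}. By \eqref{duality}, its dual {\opccd} amounts to injectivity.

Lai and Shen treat quantaloids as a special case of a more general problem, and they ask how little need be assumed about $\CQ$. We address the question that comes before theirs: must one start from a quantaloid at all? Matrices, their images, projectivity and injectivity make sense over any algebraic theory, so one may look for other theories with a duality like \eqref{duality}. Our main result (Theorem \ref{main}) says that such a duality always produces a complete order.

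\begin{thm}\label{intro}
Let $U:\CC\lra\Set$ and $V:\CC^{\op}\lra\Set$ be monadic functors. Then exactly one of the following statements holds:
\begin{enumerate}[label={\rm(\arabic*)}]
\item For every cardinal $\mu$ there are an infinite cardinal $\lam=\lam^\mu$ and an object $A$ with $\{|UA|,|VA|\}=\{\lam,2^\lam\}$.
\item The hom-sets of $\CC$ carry partial orders with all non-empty joins, and composition preserves these joins in each variable.
\end{enumerate}
\end{thm}

It follows that the categories $\QSup$ are, up to equivalence, exactly the categories with finite biproducts that admit such $U$ and $V$ with $|UA|=|VA|$ for all $A$ (Theorem \ref{QSup}).

For commutative monads, whose algebras are the usual algebraic bases of enrichment \cite{Kock}, no hypothesis on cardinalities is needed. If the category of algebras is self-dual and its epimorphisms are surjective, then (2) holds (Theorem \ref{commutative}). In particular, if it is $*$-autonomous with an injective dualizing object, then its objects are complete semilattices. This helps to explain why Barr's $*$-autonomous categories of vector spaces and groups \cite{Barr} involve topologies, while complete lattices need none. We also show that a complete semiring over which regular matrices have injective images must be a quantale (Theorem \ref{semiring}).

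The closest earlier result known to us is Mesablishvili's theorem \cite{Mes} that a quantaloid is monadic over $\Set$ precisely when it is equivalent to the category of modules over a quantale. There the enrichment is assumed, and here it is the conclusion. By the theorem of Gabriel and Ulmer \cite{GU}, the two monads in Theorem \ref{intro} cannot both have a rank unless $\CC$ is a preorder, so operations of unbounded arity are essential. For finite algebras there is a result in the opposite direction: a compatible semilattice operation yields a natural duality \cite{DJPT}.

Three classical ideas enter the proof. A duality is described by two commuting families of operations on one set (Section \ref{ops}; see \cite{LW1,LW2} for the general theory of commutants). Commuting operations are compared on a triangular matrix, as in Sierpi\'nski's example of unequal iterated integrals \cite{Sier} (Section \ref{tests}). Exponential growth is found by counting the cuts of a linear order, as in stability theory \cite{Shelah} (Section \ref{gap}). The joins are constructed in Section \ref{joins}, and the theorems are deduced in Sections \ref{dichotomy}--\ref{regular}. We work in ZFC.

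\section{Operations and matrices in a doubly algebraic category}\label{ops}

We need somewhat less than monadicity. Write $X\cdot P$ for a copower and $E^X$ for a power.

\begin{defn}
A \emph{doubly algebraic category} is a locally small, complete and cocomplete category $\CC$ with objects $P$ and $E$ such that, for $U=\CC(P,-)$ and $V=\CC(-,E)$:
\begin{enumerate}[label={\rm(\arabic*)}]
\item each canonical arrow $UA\cdot P\lra A$ is a regular epimorphism, and $U$ sends regular epimorphisms to surjections;
\item each canonical arrow $A\lra E^{VA}$ is a regular monomorphism, and $V$ sends regular monomorphisms to surjections.
\end{enumerate}
It \emph{has a Cantor gap} if it satisfies Theorem \ref{intro}(1). It \emph{has non-empty joins} if it satisfies Theorem \ref{intro}(2).
\end{defn}

The functors $U$ and $V$ are faithful, and the definition is self-dual. It is satisfied in the situation of Theorem \ref{intro}, with $P$ and $E$ the two free objects on one generator. Examples include sets, modules over a ring, compact Hausdorff spaces and modules over a quantale.

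Fix a doubly algebraic category and put $\Om=\CC(P,E)$. Each arrow $t:P\lra X\cdot P$ defines a \emph{left operation}
$$\Om^X=\CC(X\cdot P,E)\lra\Om,\qquad f\mapsto f\circ t,$$
and each arrow $r:E^Y\lra E$ defines a \emph{right operation}
$$\Om^Y=\CC(P,E^Y)\lra\Om,\qquad f\mapsto r\circ f.$$
We use the same letter for an arrow and its operation, and write $\CL(X)$ and $\CR(Y)$ for these sets of operations. Passing to $\CC^{\op}$ interchanges $\CL$ and $\CR$. Both families are closed under \emph{minors}: the minor of a $Y$-ary operation $q$ along a map $\pi:Y\lra Y'$ is the $Y'$-ary operation $f\mapsto q(f\circ\pi)$. Operations act coordinatewise on powers of $\Om$.

A \emph{matrix} $\phi:X\times Y\lra\Om$ is the same thing as an arrow $X\cdot P\lra E^Y$. The equation $r\circ(\phi\circ t)=(r\circ\phi)\circ t$ says that \emph{left operations commute with right operations}:
\begin{equation}\label{commute}
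r\big(y\mapsto t(\phi(-,y))\big)=t\big(x\mapsto r(\phi(x,-))\big).
\end{equation}

\begin{lem}\label{image}
Every matrix factors as $\phi=m\circ e$, with $e:X\cdot P\lra\CK\phi$ a regular epimorphism and $m:\CK\phi\lra E^Y$ a monomorphism. Moreover:
\begin{enumerate}[label={\rm(\arabic*)}]
\item $Um$ identifies $U\CK\phi$ with the set of functions $y\mapsto t(\phi(-,y))$, where $t\in\CL(X)$;
\item an arrow $\psi:X\cdot P\lra E$ factors through $e$ provided that $\phi\circ t=\phi\circ t'$ implies $\psi\circ t=\psi\circ t'$ for all $t,t':P\lra X\cdot P$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $e$ be the coequalizer of the kernel pair $(k_1,k_2)$ of $\phi$. Then $Ue$ is surjective, and $\phi\circ t=\phi\circ t'$ implies $e\circ t=e\circ t'$. Hence $Um$ is injective with the stated image, and $m$ is monic since $U$ is faithful. In (2), the arrows $\psi\circ k_1$ and $\psi\circ k_2$ have the same image under $U$, so they are equal.
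\end{proof}

For modules over a quantale, this image is isomorphic to the $\CK\phi$ of \cite{LS}.

\begin{lem}\label{extension}
Let $Z\subseteq\Om^Y$ be the solution set of a set of equations between right operations. Then $Z$ is closed under left operations, and every map $h:Z\lra\Om$ preserving them is the restriction of a right operation. The same holds with left and right interchanged.
\end{lem}

\begin{proof}
We have $Z=UC$ for an equalizer $m:C\lra E^Y$, and $Z$ is closed under left operations by \eqref{commute}. The matrix $\phi(z,y)=z(y)$ is the canonical regular epimorphism $Z\cdot P\lra C$ followed by $m$, so $\CK\phi=C$. Regard $h$ as an arrow $\psi:Z\cdot P\lra E$. The hypothesis says that $\psi\circ t=h(\phi\circ t)$ for all $t$. By Lemma \ref{image}(2), $h$ is induced by an arrow $C\lra E$, and this arrow extends along the regular monomorphism $m$.
\end{proof}

\section{Chains and tests}\label{tests}

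In a complete lattice, $b\leq a$ can be recognized by a continuity property. The join of the sequence $(a,\dots,a,b,b,\dots)$ is $a\vee b$ however long the initial block is, and it agrees with the join of the limit sequence $(a,a,\dots)$ exactly when $b\leq a$. We turn this observation into a definition.

Let $\CO$ be one of $\CL$, $\CR$, and let $\CO'$ be the other. Put
$$\theta=\aleph_0+|\Om^{\Om\times\Om}|,$$
so that there are at most $\theta$ binary operations on $\Om$. For $u,v\in\Om^Y$ and $S\subseteq Y$, let $[u|v]_S\in\Om^Y$ agree with $u$ on $S$ and with $v$ elsewhere. Elements of $\Om$ are identified with constant families.

Let $\nu$ be an infinite regular cardinal. A \emph{$\nu$-chain} in $Y$ is a weakly increasing family $(Y_i)_{i<\nu}$ of subsets of $Y$, and $Y_\nu$ denotes its union. It is \emph{continuous} if $Y_j=\bigcup_{i<j}Y_i$ for all limit ordinals $0<j<\nu$. Every $\omega$-chain is continuous.

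\begin{defn}
A \emph{$\nu$-test} in $\CO$ is an operation $p\in\CO(\nu+1)$ for which the binary operation
$$p^-(a,b):=p[a|b]_{[0,i]}$$
does not depend on $i<\nu$. We put $p^+(a,b):=p[a|b]_{[0,\nu)}$ and define
$$b\preceq^\nu_\CO a\iff p^-(a,b)=p^+(a,b)\ \text{ for all $\nu$-tests $p$ in $\CO$}.$$
\end{defn}

\begin{lem}\label{basic}
The relation $\preceq^\nu_\CO$ is reflexive, and the operations in $\CO'$ are monotone for it. Moreover, let $b\preceq^\nu_\CO a$, let $q\in\CO(Y)$, and let $(Y_i)$ be a $\nu$-chain in $Y$.
\begin{enumerate}[label={\rm(\arabic*)}]
\item If the binary operation $q[-|-]_{Y_i}$ does not depend on $i<\nu$, then $q[a|b]_{Y_0}=q[a|b]_{Y_\nu}$.
\item If $\nu>\theta$, then $q[a|b]_{Y_i}=q[a|b]_{Y_\nu}$ for all sufficiently large $i<\nu$.
\end{enumerate}
\end{lem}

\begin{proof}
Reflexivity is clear. Monotonicity holds because the operations in $\CO'$ commute with $p^-$ and $p^+$.

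(1) Let $\pi(y)$ be the least $i$ with $y\in Y_i$, and let $\pi(y)=\nu$ if $y\notin Y_\nu$. The minor $p$ of $q$ along $\pi$ is a $\nu$-test, with $p^-=q[-|-]_{Y_0}$ and $p^+=q[-|-]_{Y_\nu}$.

(2) Otherwise the equation fails on a cofinal set of indices. As $\nu>\theta$ is regular, this set has a cofinal subset on which $q[-|-]_{Y_i}$ is constant, contradicting (1).
\end{proof}

\begin{lem}\label{triangle}
Let $q\in\CO'(Y)$ and $u,v\in\Om^Y$. Let $(Y_j)$ be a continuous $\nu$-chain, and put $f_j=[u|v]_{Y_j}$ for $j\leq\nu$. Then every $\nu$-test $p$ in $\CO$ satisfies
\begin{equation}\label{tri}
p\big((qf_j)_{j\leq\nu}\big)=p^-(qf_0,qf_\nu).
\end{equation}
Consequently, if $qf_j=m$ for all sufficiently large $j<\nu$, then $qf_\nu\preceq^\nu_\CO m$.
\end{lem}

\begin{proof}
If $y\in Y_\nu\setminus Y_0$, then by continuity the least $j$ with $y\in Y_j$ is a successor $i+1$. The sequence $(f_j(y))_{j\leq\nu}$ is then $[f_0(y)|f_\nu(y)]_{[0,i]}$. For every other $y$ the sequence is constant. In both cases $p$ sends it to $p^-(f_0(y),f_\nu(y))$. Applying $q$ and using \eqref{commute} on both sides gives \eqref{tri}.

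For the last assertion, discard an initial segment of the chain so that $qf_j=m$ for all $j<\nu$. Then \eqref{tri} reads $p^+(m,qf_\nu)=p^-(m,qf_\nu)$.
\end{proof}

\section{Failure of antisymmetry implies a Cantor gap}\label{gap}

We use two standard facts of infinite combinatorics; see \cite[\S7]{Kanamori}.
\begin{itemize}
\item A linear order of size at least $(2^\ka)^+$, with $\ka$ infinite, contains a strictly increasing or strictly decreasing sequence of length $\ka$. This follows from the Erd\H{o}s--Rado theorem.
\item (Kurepa) If $\ka$ is regular and $\mu<\ka$, then a tree of height $\ka$ whose levels have size less than $\mu$ has a branch meeting every level.
\end{itemize}

\begin{prop}\label{counting}
Let $\ka_0,\ka_1$ be regular cardinals with $\theta<\ka_0$ and $(2^{\ka_0})^+<\ka_1$. Suppose that distinct $a,b\in\Om$ satisfy $a\preceq^\nu_\CL b$ and $b\preceq^\nu_\CL a$ for both $\nu=\ka_0$ and $\nu=\ka_1$. Then for every strong limit cardinal $\lam>\ka_1$ of cofinality $\ka_1$ there is a matrix $\phi$ with
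$$|U\CK\phi|=\lam\quad\text{and}\quad|V\CK\phi|=2^\lam.$$
\end{prop}

\begin{proof}
Let $(\lam_\alpha)_{\alpha<\ka_1}$ be a strictly increasing sequence of infinite cardinals with supremum $\lam$. Order $Y=\prod_\alpha\lam_\alpha$ lexicographically, and let $X\subseteq Y$ consist of the sequences that are eventually zero. Then $|X|=\lam$ and $|Y|=\lam^{\ka_1}=2^\lam$. Put
$$S_y=\{x\in X\mid x\leq y\},\qquad\phi(-,y)=[a|b]_{S_y}.$$
The rows of $\phi$ are distinct. So are its columns, since for $y<y'$ a truncation $x$ of $y'$ satisfies $y<x\leq y'$.

Fix $t\in\CL(X)$ and put $G(y)=t[a|b]_{S_y}$. By Lemma \ref{basic}(2), applied to $(a,b)$ and to $(b,a)$:
\begin{itemize}
\item[($*$)] along any increasing or decreasing sequence of subsets $S\subseteq X$ of length $\ka_0$ or $\ka_1$, the value $t[a|b]_S$ eventually equals the value at the union or the intersection, respectively.
\end{itemize}
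We claim that, for some $\alpha<\ka_1$, $G(y)$ depends only on the restriction $y|\alpha$. Suppose not. The \emph{cone} of $w\in\prod_{\beta<\alpha}\lam_\beta$ is the interval $\{y\in Y\mid y|\alpha=w\}$. Those $w$ on whose cone $G$ is not constant form a tree of height $\ka_1$.

{\bf Step 1.} Each level of this tree has size at most $2^{\ka_0}$. Otherwise it contains a strictly monotone sequence of length $\ka_0$. In each of the corresponding disjoint cones, pick two points with different values of $G$. These points form a monotone $\ka_0$-sequence along which $G$ is not eventually constant, contrary to ($*$).

{\bf Step 2.} By Kurepa's theorem there is $y\in Y$ all of whose proper restrictions lie in the tree. So for each $\alpha$ some $y_\alpha$ in the cone of $y|\alpha$ has $G(y_\alpha)\neq G(y)$. Pass to a cofinal subsequence that lies on one side of $y$ and whose places of first difference from $y$ strictly increase.

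If it lies above $y$, then the sets $S_{y_\alpha}$ decrease with intersection $S_y$. If it lies below $y$, then $y$ is not eventually zero, and the sets $S_{y_\alpha}$ increase with union $\{x\in X\mid x<y\}=S_y$. Both cases contradict ($*$), which proves the claim.

{\bf Step 3.} As $\lam$ is a strong limit, for each $\alpha$ there are fewer than $\lam$ functions $Y\lra\Om$ that depend only on $y|\alpha$. Hence $|U\CK\phi|=\lam$ by Lemma \ref{image}(1). The columns give $2^\lam$ distinct elements of $V\CK\phi$, and $|V\CK\phi|\leq|\Om|^\lam=2^\lam$ because $U$ is faithful.
\end{proof}

\section{Antisymmetry implies joins}\label{joins}

The result of this section is:

\begin{thm}\label{antisym}
Suppose that $\preceq^\ka_\CL$ and $\preceq^\ka_\CR$ are both antisymmetric for arbitrarily large regular cardinals $\ka$. Then $\CC$ has non-empty joins.
\end{thm}

Fix one such $\ka>\theta$. The hypothesis is self-dual, so each lemma below also holds with left and right interchanged.

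Transitivity will only be available at the end. We therefore call a $\ka$-sequence $(a_i)$ \emph{increasing}, for either relation, if $a_i\preceq a_j$ for all $i\leq j$. Two values attained cofinally by such a sequence are equal, by antisymmetry. As $\ka>|\Om|$, the sequence is eventually constant, and we call its final value its \emph{limit}. In $\Om^Y$ these notions are understood coordinatewise.

\begin{lem}\label{limits}
The relations $\preceq^\ka_\CL$ and $\preceq^\ka_\CR$ coincide. All left and right operations are monotone for this relation and preserve limits of increasing $\ka$-sequences.
\end{lem}

\begin{proof}
Write $\preceq$ for $\preceq^\ka_\CL$. Let $q\in\CR(Y)$, and let $(f_j)_{j<\ka}$ be increasing in $\Om^Y$ with limit $u$. Let $i(y)$ be the least index from which $f_j(y)=u(y)$. The sets $Y_j=\{y\mid i(y)<j\}$ form a continuous chain with union $Y$. The sequence $g_j=[u|f_0]_{Y_j}$ is increasing, and $g_j\preceq f_j\preceq u$.

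Since $q$ is monotone, $(qg_j)$ has a limit $m$, and $m\preceq qu$. Lemma \ref{triangle} gives $qu\preceq m$, so $m=qu$. For large $j$ we now have $qu=qg_j\preceq qf_j$ and $qf_j\preceq qu$, whence $qf_j=qu$.

If $b\preceq a$, apply this to a $\ka$-test in $\CR$ and the increasing sequence $([a|b]_{[0,j]})_{j<\ka}$ to get $b\preceq^\ka_\CR a$. The remaining assertions follow by duality.
\end{proof}

From now on $\preceq$ denotes this common relation.

\begin{lem}\label{sigma}
There is $\sigma\in\CL(\ka)$ such that:
\begin{enumerate}[label={\rm(\arabic*)}]
\item $\sigma[a|b]_S=a$ whenever $b\preceq a$ and $\varnothing\neq S\subseteq\ka$;
\item the binary operation $a*b:=\sigma[b|a]_{\{k\}}$ does not depend on $k<\omega$.
\end{enumerate}
In particular, $\sigma$ and $*$ are idempotent, and $a*b=b*a=a$ whenever $b\preceq a$.
\end{lem}

\begin{proof}
The increasing sequences form a subset of $\Om^\ka$ defined by equations between left operations. By Lemma \ref{limits}, taking the limit preserves right operations. By Lemma \ref{extension}, it is the restriction of some $\ell\in\CL(\ka)$.

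For $\alpha<\ka$ and $b\preceq a$, the families $[a|b]_{[\alpha,j)}$ increase with $j$. Their limit is $[a|b]_{[\alpha,\ka)}$, which $\ell$ sends to $a$. Since $\ell$ preserves limits and there are fewer than $\ka$ pairs $(a,b)$, some $\beta(\alpha)$ with $\alpha<\beta(\alpha)<\ka$ satisfies $\ell[a|b]_{[\alpha,\beta(\alpha))}=a$ for all $b\preceq a$.

Partition $\ka$ into $\ka$ consecutive intervals of the form $[\alpha,\beta(\alpha))$, and let $\sigma$ be the minor of $\ell$ that collapses each interval to a point. Then (1) holds for singletons $S$. It follows for all non-empty $S$ by monotonicity and antisymmetry. Finally, infinitely many singletons define the same binary operation, so (2) holds after a permutation of the coordinates.
\end{proof}

We shall show that $*$ is the join. For this we must apply Lemma \ref{triangle} to arbitrary inputs, and thus exclude operations that oscillate along a chain. This takes three lemmas.

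\begin{lem}\label{nojump}
Let $q\in\CR(Y)$, let $(Y_i)$ be an $\omega$-chain, and let $g_i=[u|v]_{Y_i}$ for $i\leq\omega$. If $qg_i=n$ for all $i<\omega$ and $n\preceq qg_\omega$, then $qg_\omega=n$.
\end{lem}

\begin{proof}
We may replace $v$ by $g_0$ and $u$ by $g_\omega$, so that $qv=n$. Let $w\in\Om^Y$, and let $(S_k)_{k<\omega}$ be disjoint subsets of $Y$ with union $S$. Put $S_\xi=\varnothing$ for $\omega\leq\xi<\ka$. Applying $\sigma$ coordinatewise to the families $[w|v]_{S_\xi}$ gives $v*[w|v]_S$. Hence, by \eqref{commute},
\begin{equation}\label{additive}
\sigma\big((q[w|v]_{S_\xi})_{\xi<\ka}\big)=n*q[w|v]_S.
\end{equation}

Put $B_k=Y_{k+1}\setminus Y_k$. First take $w=u$, $S_0=Y_k$, $S_1=B_k$, and all other sets empty. Every argument of $\sigma$ except the one with index $1$ equals $n$, so \eqref{additive} gives $n*q[u|v]_{B_k}=n*n=n$. That is,
$$q[v*u|v]_{B_k}=n\qquad\text{for all } k<\omega.$$
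Next take $w=v*u$ and $S_k=B_k$. Now every argument of $\sigma$ equals $n$. Since $u$ and $v$ agree outside $\bigcup_kB_k$, Equation \eqref{additive} gives
$$n=n*q(v*u)=n*(n*qu)=qu,$$
where the last step uses $n\preceq qu$.
\end{proof}

\begin{lem}\label{down}
Let $q\in\CR(Y)$, let $(Y_i)$ be an $\omega$-chain, and let $f_i=[u|v]_{Y_i}$ for $i\leq\omega$. If $qf_i=m$ for all $i<\omega$, then $qf_\omega\preceq m$.
\end{lem}

\begin{proof}
Put $m'=qf_\omega$. Lemma \ref{triangle} gives $m'\preceq^\omega_\CL m$. Let $p$ be a $\ka$-test in $\CL$. We have to show that $p^-(m,m')=p^+(m,m')$.

{\bf Step 1.} $p^+(m,m')\preceq p^-(m,m')$. Put $n_j=p[m|m']_{[0,j)}$. Then $n_j=p^-(m,m')$ for every successor $j<\ka$, and $n_\ka=p^+(m,m')$.

Suppose that $n_j\neq p^-(m,m')$ for cofinally many $j<\ka$. Among these choose $j_0<j_1<\cdots$ with the same binary operation $p[-|-]_{[0,j_k)}$, and let $\delta=\sup_kj_k$. Lemma \ref{basic}(1), with $\nu=\omega$, applies to both of the chains $([0,j_k))_k$ and $([0,j_k])_k$. It yields $n_{j_0}=n_\delta=n_{j_0+1}$, a contradiction. So $n_j$ is eventually equal to $p^-(m,m')$, and Lemma \ref{triangle}, with $\nu=\ka$, gives the inequality.

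{\bf Step 2.} Let $d(a,b,c)$ be the value of $p$ on the family that is $a$ at $0$, $c$ at $\ka$, and $b$ elsewhere. This is a left operation. Put $g_i=d(f_0,f_i,f_\omega)$ for $i\leq\omega$. Then $g_i=[g_\omega|g_0]_{Y_i}$, and
$$qg_i=d(m,m,m')=p^+(m,m')\quad(i<\omega),\qquad qg_\omega=d(m,m',m')=p^-(m,m').$$
These values are equal by Step 1 and Lemma \ref{nojump}.
\end{proof}

\begin{lem}\label{constant}
Let $q\in\CR(Y)$, let $(Y_j)$ be a $\ka$-chain, and let $f_j=[u|v]_{Y_j}$. Then $(qf_j)_{j<\ka}$ is eventually constant.
\end{lem}

\begin{proof}
It suffices to show that any two cofinally attained values $m_0,m_1$ are equal. Choose $j_0<j_1<\cdots$ so that the values $qf_{j_k}$ are $m_0,m_1,m_0,m_1,\dots$. Let $m'$ be the value of $q$ at $[u|v]_{\bigcup_kY_{j_k}}$. Lemma \ref{down}, applied to the even and to the odd terms, gives $m'\preceq m_0$ and $m'\preceq m_1$.

Choose $\xi_0<\xi_1<\cdots$ in $\ka$ with the same binary operation $\sigma[-|-]_{[0,\xi_k]}$. As in Lemma \ref{basic}(1), we obtain an $\omega$-test $\tau$ that is a minor of $\sigma$ along a surjection $\ka\lra\omega+1$. Then
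\begin{align*}
m_1&=\tau[m_1|m']_{\{1\}}&&(\text{Lemma \ref{sigma}(1)})\\
&\preceq\tau(m_0,m_1,m_0,m_1,\dots;m')&&(\text{monotonicity})\\
&=\tau^-(m_0,m')&&(\text{Equation \eqref{tri}})\\
&=m_0.&&(\text{Lemma \ref{sigma}(1)})
\end{align*}
Exchanging the roles of $m_0$ and $m_1$ gives $m_0\preceq m_1$, so $m_0=m_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{antisym}]
{\bf Step 1.} $a\preceq a*b$ and $b\preceq a*b$ for all $a,b\in\Om$. Let $p$ be a $\ka$-test in $\CR$. For $j<\ka$, consider the ternary minor of $p$ that puts its arguments on $[0,j)$, $[j,\ka)$ and $\{\ka\}$. By Lemma \ref{constant}, and since $|\Om^3|<\ka$, these minors are eventually equal to a single right operation $d$. It satisfies $d(a,b,b)=p^-(a,b)$ and $d(a,a,b)=p^+(a,b)$. By Lemma \ref{triangle},
\begin{equation}\label{growth}
d(a,a,c)\preceq d(a,b,c)\qquad\text{for all } a,b,c\in\Om.
\end{equation}

Put $m=a*b$. Since $d$ commutes with $*$, it follows from \eqref{growth} that
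$$d(a,b,b)=d(a,a,b)*d(a,b,b)=d(a,m,b).$$
Also $d(b,b,b)\preceq d(b,m,b)$ by \eqref{growth}. Therefore
$$d(m,b,b)=d(a,b,b)*d(b,b,b)\preceq d(a,m,b)*d(b,m,b)=d(m,m,b).$$
The reverse inequality is again an instance of \eqref{growth}, so $p^-(m,b)=p^+(m,b)$. As $p$ was arbitrary, $b\preceq a*b$. The operation $(a,b)\mapsto b*a$ has all the properties of $*$ just used, and so $a\preceq a*b$ as well.

{\bf Step 2.} $\preceq$ is a partial order with binary join $*$. If $c\preceq b$ and $b\preceq a$, then $a*c\preceq a*b=a$ and $a\preceq a*c$. Hence $c\preceq a*c=a$, which proves transitivity. If $a\preceq z$ and $b\preceq z$, then $a*b\preceq z*z=z$. So $a*b=a\vee b$. By duality, $\vee$ is also a right operation.

{\bf Step 3.} $\sigma$ is the $\ka$-ary join. Let $f\in\Om^\ka$ and $z=\sigma f$. By monotonicity, $z$ lies below every upper bound of $f$. Since $\sigma$ commutes with $\vee$, for each $\xi<\ka$ we have
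$$z=\sigma(f\vee z)\succeq\sigma[f(\xi)\vee z\,|\,z]_{\{\xi\}}=f(\xi)\vee z.$$
Thus $z$ is an upper bound of $f$.

Taking minors and dualizing, we find that the $X$-ary join lies in $\CL(X)\cap\CR(X)$ whenever $0<|X|\leq\ka$. The order does not depend on $\ka$. Indeed, if $\vee'$ arises from another choice, then it commutes with $\vee$, so
$$a\vee b=(a\vee b)\vee'(b\vee a)=(a\vee'b)\vee(b\vee'a)=a\vee'b.$$
Hence the $X$-ary join is both a left and a right operation for every non-empty set $X$.

{\bf Step 4.} Embed $\CC(A,B)$ in $\Om^{UA\times VB}$ by $f\mapsto(v\circ f\circ u)_{u,v}$. We show that the image is closed under non-empty joins.

Let $(f_x)_{x\in X}$ be a non-empty family in $\CC(A,B)$, and let $t:P\lra X\cdot P$ and $r:E^X\lra E$ both represent the join. Let $m:B\lra E^{VB}$ be the canonical regular monomorphism, and let $g:A\lra E^{VB}$ have components $r\circ\langle v\circ f_x\rangle_x$. For $u\in UA$, let $h_u:X\cdot P\lra B$ have components $f_x\circ u$. Then
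$$g\circ u=m\circ h_u\circ t,$$
since both sides have components $\bigvee_xv\circ f_x\circ u$. As $U$ is faithful, $g$ equalizes any pair of arrows of which $m$ is the equalizer. So $g=m\circ f$ for some $f:A\lra B$, and
$$v\circ f\circ u=\bigvee_{x\in X}v\circ f_x\circ u\qquad\text{for all } u\in UA,\ v\in VB.$$
Thus $f$ is the join of the $f_x$. The same formula shows that composition on either side preserves this join.
\end{proof}

\section{The dichotomy and a characterization of $\QSup$}\label{dichotomy}

The following theorem contains Theorem \ref{intro}.

\begin{thm}\label{main}
For a doubly algebraic category $\CC$, the following statements are equivalent:
\begin{enumerate}[label={\rm(\roman*)}]
\item $\CC$ has no Cantor gap.
\item $\CC$ has non-empty joins.
\item $|VA|\leq(|UA|+1)^{|\Om|}$ and $|UA|\leq(|VA|+1)^{|\Om|}$ for all objects $A$.
\end{enumerate}
\end{thm}

\begin{proof}
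(i)$\implies$(ii): There is only a set of relations on $\Om$. So the pair $(\preceq^\ka_\CL,\preceq^\ka_\CR)$ is constant on a proper class of regular cardinals $\ka>\theta$. Suppose that its first component is not antisymmetric. Given $\mu$, choose $\ka_0,\ka_1$ in this class with $\ka_1>\mu+(2^{\ka_0})^+$, and a strong limit $\lam>\ka_1$ of cofinality $\ka_1$. Then $\lam^\mu=\lam$, so Proposition \ref{counting} produces a Cantor gap. The second component is treated dually. Hence both are antisymmetric, and Theorem \ref{antisym} applies.

(ii)$\implies$(iii): Each $v\in VA$ is determined by the map $UA\lra\Om$, $u\mapsto v\circ u$, and hence by the sets $\{u\mid v\circ u\leq c\}$ for $c\in\Om$. Since this map preserves non-empty joins, each of these sets is empty or a principal down set. This gives the first inequality, and the second is dual.

(iii)$\implies$(i): For $\mu\geq|\Om|$, a gap would give $2^\lam\leq\lam^{|\Om|}\leq\lam$.
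\end{proof}

In particular, having a Cantor gap does not depend on the choice of $P$ and $E$.

\begin{lem}\label{zero}
A category with finite biproducts and non-empty joins is a quantaloid.
\end{lem}

\begin{proof}
Joins of arrows into $B\oplus B$ are computed componentwise, and composition with the codiagonal preserves them. So the addition of arrows satisfies $(f\vee g)+(f'\vee g')=(f+f')\vee(g+g')$, and in particular it is monotone. Hence
$$f=(f+0)\vee(0+f)=(f\vee0)+(0\vee f)\geq0+0=0.$$
The zero arrows therefore supply the empty joins, and composition preserves them.
\end{proof}

\begin{thm}\label{QSup}
For a category $\CC$, the following statements are equivalent:
\begin{enumerate}[label={\rm(\roman*)}]
\item $\CC\simeq\QSup$ for a small quantaloid $\CQ$.
\item $\CC$ is equivalent to the category of modules over a unital quantale.
\item $\CC$ has finite biproducts, and there are monadic functors $U:\CC\lra\Set$ and $V:\CC^{\op}\lra\Set$ with $|UA|=|VA|$ for all $A$.
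\item $\CC$ has finite biproducts, $\CC$ and $\CC^{\op}$ are monadic over $\Set$, and $\CC$ has no Cantor gap.
\end{enumerate}
\end{thm}

\begin{proof}
(i)$\iff$(ii): $\QSup$ is equivalent to the category of $\CQ$-modules \cite{Stubbe2006}. The latter is equivalent to the category of modules over a quantale \cite[Section 4]{Mes}.

(ii)$\implies$(iii): Modules over a quantale have biproducts and are monadic over $\Set$. Let $U$ be the forgetful functor, and let $V$ be the duality \eqref{duality} followed by the forgetful functor.

(iii)$\implies$(iv): Immediate.

(iv)$\implies$(ii): By Theorem \ref{main} and Lemma \ref{zero}, $\CC$ is a quantaloid. By \cite[Section 4]{Mes}, a monadic functor $\CC(P,-)$ on a quantaloid lifts to an equivalence with the category of modules over the quantale $\CC(P,P)$.
\end{proof}

The classical instances of exponential growth also have a general form:

\begin{cor}
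Every non-zero complete and cocomplete abelian category with a projective generator and an injective cogenerator has a Cantor gap.
\end{cor}

\begin{proof}
Such a category is doubly algebraic. Without a gap it would be a quantaloid, so $f+f=f$ for every arrow $f$, and hence $f=0$.
\end{proof}

\begin{exmp}\label{nonempty}
Empty joins may fail to exist in Theorem \ref{intro}. Consider the algebras for the non-empty powerset monad. By adjoining a bottom element we may regard them as complete lattices, with the join-preserving maps that send only $0$ to $0$. The right adjoints of these maps are exactly the maps preserving all meets and $0$. So the opposite category is monadic as well, and $|VA|=|UA|+1$. But there is no arrow from the one-element algebra to the empty one.
\end{exmp}

\section{When the monad is commutative}\label{comm}

A monad on $\Set$ is \emph{commutative} if any two of its operations commute on every algebra.

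\begin{thm}\label{commutative}
Let $T$ be a commutative monad on $\Set$. If $\Set^T$ is equivalent to its opposite and its epimorphisms are surjective, then $\Set^T$ has non-empty joins.
\end{thm}

\begin{proof}
Let $\CC=\Set^T$, with forgetful functor $U$. Let $D:\CC^{\op}\lra\CC$ be an equivalence, and put $V=UD$. Then $\CC$ is doubly algebraic, and $V$ sends \emph{all} monomorphisms to surjections.

The left operations are the operations of the $T$-algebra $E$, and the right operations are those of the $T$-algebra $DP$. So each family commutes with itself. Lemma \ref{extension}, with no equations, now gives $\CL=\CR$.

Let $\ka>\theta$ be regular, write $\preceq$ for $\preceq^\ka_\CL$, and suppose that $b\preceq a$ and $a\preceq b$. Consider the matrix $\phi:(\ka+1)\times\ka\lra\Om$ and the arrow $\psi:(\ka+1)\cdot P\lra E$ given by
$$\phi(-,i)=[a|b]_{[0,i]},\qquad\psi=[a|b]_{[0,\ka)}.$$
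Since $b\preceq a$, Lemma \ref{basic}(2) shows that each sequence $\phi\circ t\in\Om^\ka$ is eventually equal to $\psi\circ t$. By Lemma \ref{image}(2), $\psi$ factors through $\CK\phi$. The resulting arrow extends along the monomorphism $\CK\phi\lra E^\ka$, so $\psi=r\circ\phi$ for some $r\in\CR(\ka)$. Row by row, this says that
$$r[b|a]_{[0,\alpha)}=a\quad(\alpha<\ka),\qquad r[b|a]_{[0,\ka)}=b.$$
But $r$ is also a left operation and $a\preceq b$, so Lemma \ref{basic}(2) gives $a=b$. Thus $\preceq$ is antisymmetric, and Theorem \ref{antisym} applies.
\end{proof}

\begin{cor}\label{star}
Let $T$ be a commutative monad on $\Set$ such that $\Set^T$ has finite biproducts. Then the following statements are equivalent:
\begin{enumerate}[label={\rm(\roman*)}]
\item $T$ is isomorphic to the monad $X\mapsto\CQ^X$ of a commutative unital quantale $\CQ$.
\item The closed category $\Set^T$ is $*$-autonomous, with an injective dualizing object.
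\item $\Set^T$ is equivalent to its opposite and its epimorphisms are surjective.
\end{enumerate}
\end{cor}

\begin{proof}
(i)$\implies$(ii) is well known \cite{JT}; the dualizing object is the opposite lattice of $\CQ$.

(ii)$\implies$(iii): The duality exchanges the dualizing object with $T1$. So $T1$ is projective with respect to all epimorphisms, which means that they are surjective.

(iii)$\implies$(i): By Theorem \ref{commutative} and Lemma \ref{zero}, $\Set^T$ is a quantaloid. As in Theorem \ref{QSup}, it is equivalent over $\Set$ to the category of modules over the quantale of endomorphisms of $T1$. This quantale is commutative because unary operations commute.
\end{proof}

\begin{exmp}
Biproducts cannot be omitted from Corollary \ref{star}. Add to the theory of non-empty joins a constant for the top element. This theory is commutative. As in Example \ref{nonempty}, its algebras may be regarded as the complete lattices with $0\neq1$, and its arrows as the join-preserving maps that preserve $1$ and send only $0$ to $0$. Passing to right adjoints between opposite lattices exchanges the last two conditions, so the category is self-dual. Epimorphisms are surjective, because their right adjoints are injective. However, the zero arrows are the \emph{greatest} elements of their hom-sets, so by the proof of Lemma \ref{zero} the category does not have finite biproducts.
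\end{exmp}

\section{Regular matrices over a complete semiring}\label{regular}

We return to Zarecki\u{\i}'s theorem. Infinite matrices can be multiplied over any \emph{complete semiring} $S$ \cite{Eilenberg}, that is, a semiring with sums of arbitrary families subject to the infinite associative and distributive laws. Quantales are examples, and so is $[0,\infty]$ with its ordinary sum and product. An \emph{$S$-module} is an algebra for the monad $X\mapsto S^X$, and $\CK\phi$ is the module spanned by the rows of a matrix $\phi$. The matrix is \emph{regular} if $\phi\psi\phi=\phi$ for some matrix $\psi$.

Over a quantale, $\CK\phi$ is injective exactly when it is {\opccd}. So the implication ``$\phi$ is regular $\implies\CK\phi$ is {\opccd}'' studied in \cite{LS} has a meaning over every $S$. The argument of Section \ref{comm} shows that it can only hold over a quantale, and here no duality has to be assumed.

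\begin{thm}\label{semiring}
Let $S$ be a complete semiring such that $\CK\phi$ is an injective $S$-module for every regular matrix $\phi$. Then $S$ is a quantale, and its sums are joins.
\end{thm}

\begin{proof}
Taking the identity matrix of size $1$, we see that $S$ is injective.

Write $\mu\cdot1$ for the sum of $\mu$ copies of $1$. These sums stabilize (cf.\ \cite{Goldstern}). Indeed, some value $z$ is taken at a proper class of infinite cardinals. If $\mu\leq\nu\leq\mu'$ with $\mu,\mu'$ in this class, then
$$\nu\cdot1=\nu\cdot1+\mu\cdot1=\nu\cdot1+\mu'\cdot1=z.$$
The element $z$ is central and satisfies $z^2=z$. Fix an infinite regular $\ka>|S|$ with $\ka\cdot1=z$. In a sufficiently late tail of a $\ka$-sequence in $S$, each value that occurs does so $\ka$ times. The sum of such a tail is therefore unchanged on multiplication by $z$.

For $\alpha\leq\ka$ let $s_\alpha=[1|z]_{[0,\alpha)}\in S^\ka$. The $i$-th coordinate of $\sum_{\alpha\leq\ka}c_\alpha s_\alpha$ is
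$$\sum_{\alpha\leq i}c_\alpha z+\sum_{i<\alpha<\ka}c_\alpha+c_\ka,$$
which equals $\sum_{\alpha<\ka}c_\alpha z+c_\ka$ for large $i$. So taking the final value is a linear map on the submodule spanned by the $s_\alpha$. By injectivity it extends to a linear map $f\mapsto\sum_if(i)w_i$ on $S^\ka$. Evaluating at $s_\ka$, and at $s_\beta$ for large $\beta<\ka$, gives
$$1=\sum_{i<\ka}w_i=\sum_{i<\beta}w_i+z\sum_{\beta\leq i<\ka}w_i=z.$$

Hence $\mu\cdot1=\mu\cdot z=z=1$ for all $\mu>0$, so a non-empty sum of copies of any $s$ equals $s$. It follows that sums are joins for the partial order defined by $s\leq s'\iff s+s'=s'$.
\end{proof}

Together with \cite[Theorem 8.2]{LS}, this shows that a commutative complete semiring satisfying $1+s=1$ has the property in Theorem \ref{semiring} if, and only if, it is a Girard quantale.

\section{Concluding remarks}

We have found three conditions that do not mention order and yet force it to exist:
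\begin{itemize}
\item a duality between algebraic categories without exponential growth (Theorem \ref{main});
\item self-duality, with surjective epimorphisms, of the algebras for a commutative monad (Theorem \ref{commutative});
\item injectivity of the images of regular matrices over a complete semiring (Theorem \ref{semiring}).
\end{itemize}
For monadic categories with finite biproducts, each of them leads to the categories $\QSup$. These results explain why the setting of \cite{LS} arises. They do not decide which individual quantaloids satisfy the converse implications asked about there, and they do not treat $\Set$-valued distributors.

Two further questions are left open:
\begin{itemize}
\item Does Theorem \ref{commutative} hold without the assumption that epimorphisms are surjective?
\item Can the doubly algebraic categories with non-empty joins, but without biproducts, be classified in terms of quantales with additional structure?
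\end{itemize}

\end{document}
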